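# Fluctuations of a hard-sphere gas from one tree expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the fluctuation theorems of Bodineau, Gallagher, Saint-Raymond and Simonella for hard spheres in the Boltzmann–Grad limit, out of equilibrium and for short times. An elementary cancellation writes the logarithm of the generating function as a single sum over trees, at fixed diameter. One estimate on this sum and one identity for its limit yield the fluctuating Boltzmann equation, tightness included, and the large deviation bounds with their explicit rate.

## 1 Introduction

This note concerns a gas of deterministic hard spheres of diameter $\varepsilon$ on the torus $\mathbb T^d$, $d\ge2$, and its empirical measure

$$\pi^\varepsilon_t=\frac1{\mu_\varepsilon}\sum_i\delta_{z_i(t)},\qquad \mu_\varepsilon=\varepsilon^{-(d-1)}.$$

At time zero the spheres form a Poisson process of intensity $\mu_\varepsilon f^0$, conditioned not to overlap. As $\varepsilon\to0$, three statements hold on a short interval $[0,T]$.

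1. *Law of large numbers.* The measure $\pi^\varepsilon_t$ tends to the solution $f_t$ of the Boltzmann equation (Theorem 1).
2. *Central limit theorem.* The process $\sqrt{\mu_\varepsilon}(\pi^\varepsilon_t-\mathbb E_\varepsilon\pi^\varepsilon_t)$ tends in law to the solution of the fluctuating Boltzmann equation (Theorem 3).
3. *Large deviations.* Atypical paths are exponentially unlikely. Their rate is the Legendre transform of a solution of a Hamilton–Jacobi equation, and it has an explicit form (Theorems 2 and 4).

The first statement is Lanford's theorem [12]. The second was conjectured by Spohn, who found the limiting covariance [17]. The explicit rate in the third was obtained by Rezakhanlou for a stochastic model [16] and proposed for hard spheres by Bouchet [5]. Statements 2 and 3 are the two main results of Bodineau, Gallagher, Saint-Raymond and Simonella [2], and we prove both. We need no regularity of $f^0$, and we identify the two forms of the rate on a set and a time interval that may be larger than in [2]. One hypothesis of the lower bound in [2] has to be made precise, because its most literal reading is false (Remark 6.1).

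The full proof of these results is in [3]. It starts from the iterated Duhamel series, on which it performs three nested expansions, for recollisions, overlaps and initial correlations. It also uses quantitative recollision estimates, a modified Garsia–Rodemich–Rumsey inequality and a uniqueness theory for the Hamilton–Jacobi equation. The closest work to ours is the later paper [4]. It groups the real trajectories into clusters and then applies a cluster expansion to the gas of clusters. This simplifies the analysis of the generating function, while the passage to statements 2 and 3 is referred to [2, 3]. More recently, a finite-dimensional central limit theorem on long time intervals in $\mathbb R^3$ was obtained in the preprint [13], building on Deng, Hani and Ma [8]. It does not treat tightness or large deviations.

Several ingredients below are borrowed. Real and virtual collisions go back to [9], and a nonlinear hierarchy for the cumulants of the Liouville density is studied in [11]. Our expansion is a dynamical relative of the tree formulas of Penrose [14] and Brydges–Kennedy [6]. Dynamics in which some contacts are ignored appear in [8]. The limiting signed trees, and the integration over successive relative positions, are those of [4]. The forward–backward system behind Section 6.3 comes from [3]; see also [15]. What we add is the exact one-step expansion of Section 3.2, its use from an arbitrary initial time, and the short deductions that it permits.

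Section 2 explains the idea. Section 3 constructs the expansion and its limit, and Section 4 derives the limiting equations. Sections 5 and 6 treat small and large fluctuations.

## 2 Strategy

To take the logarithm of a partition function, one needs an expansion in which separate groups of particles contribute separate factors. We follow the spheres in time and keep them sorted into blocks, initially singletons. When two different blocks touch, we write

$$\text{collide}=\text{ignore}+(\text{collide}-\text{cross}).$$

In both "ignore" and "cross" the two spheres pass through each other, so the identity is trivial. The two terms in brackets, however, record a link and merge the blocks. Nothing is expanded inside a block. Hence $n$ particles are always connected by exactly $n-1$ links, and graphs with cycles never arise. Each link has volume of order $\mu_\varepsilon^{-1}$, and Cayley's formula sums the series. The same rule handles the initial exclusion.

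The expansion can be started at any time $s$. Collisions shortly after $s$ then force links shortly after $s$, and this gives tightness by a classical moment criterion.

In the limit, cutting the last link of a tree gives an evolution identity. For a sum over the particles, it is the Boltzmann equation. For a product of two sums, it gives the covariance of the fluctuations. For a product over the particles, it gives the Hamilton–Jacobi equation and the explicit rate.

## 3 Collision trees

### 3.1 Hard-sphere model

Let $\mathbb D=\mathbb T^d\times\mathbb R^d$ and $z=(x,v)$. The spheres move freely until $x_j-x_i=\varepsilon\omega$ with $|\omega|=1$ and $(v_i-v_j)\cdot\omega>0$. Their velocities then become

$$v_i'=v_i-((v_i-v_j)\cdot\omega)\,\omega,\qquad v_j'=v_j+((v_i-v_j)\cdot\omega)\,\omega.\tag{3.1}$$

Paths are taken right-continuous. Let $f^0$ be a Borel probability density with $f^0\le C_0e^{-\beta_0|v|^2/2}$. The initial law $\mathbb P_\varepsilon$ is proportional to

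$$\frac{\mu_\varepsilon^N}{N!}\,\mathbf 1_{\mathcal D_N}\prod_{i=1}^Nf^0(z_i)\,dz_i,\qquad \mathcal D_N=\{|x_i-x_j|>\varepsilon\text{ for }i\ne j\},\quad N\ge0.$$

Fix any $\alpha_0>0$ and put

$$q(v)=\alpha_0+\tfrac{\beta_0}4|v|^2,\qquad Q=\sum_iq(v_i).$$

Then $f^0\le C_1e^{-2q}$, and $Q$ is conserved by collisions. The time $T$, called $T^\star$ in [2], will be chosen small in terms of $d,C_0,\beta_0,\alpha_0$ only. We assume $\varepsilon\le\min(T,1/4)$. Constants never depend on $\varepsilon$.

We use two kinds of Borel functions of a one-particle path on $[0,t]$, $t\le T$.

- A *weight* is a complex function $w$ with $|w|\le\exp\int q(v(u))\,\lambda(du)$, for some positive measure $\lambda$ of mass less than $7/4$.
- An *observable* is a real function $a$ with $|a|\le\int q(v(u))\,\lambda(du)$, for some finite measure $\lambda$.

For a family of paths, write $W=\prod_iw(z_i)$ and $A=\sum_ia(z_i)$. If $Q$ is conserved, then $|W|\le e^{\kappa Q}$ with $\kappa<7/4$, and $|A|\le CQ$. We have $\mathbb E_\varepsilon W=\mathcal Z(w)/\mathcal Z(1)$, where

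$$\mathcal Z(w)=\sum_{N\ge0}\frac{\mu_\varepsilon^N}{N!}\int_{\mathcal D_N}W\prod_if^0(z_i(0))\,dZ.\tag{3.2}$$

By Liouville's theorem, the integration variable $Z$ may be the configuration at any time $s\in[0,t]$.

We shall also use dynamics in which only the pairs in a given set collide, while the others pass through each other. For almost every configuration these are well defined, and no two pairs are in contact simultaneously. Alexander's argument [1] shows this as follows. Bound the velocities by $R$. The configurations in which two distinct pairs both have distance within $2R\delta$ of $\varepsilon$ have measure $O(\delta^2)$. Outside this set, only one pair can be in contact during a time step $\delta$, so the flow is defined on that step and preserves volume. Removing this set at each of the $O(1/\delta)$ steps costs $O(\delta)$, and $\delta$ is arbitrary.

### 3.2 Exploring the dynamics

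Fix a time $s\in[0,t]$, the *origin*, and a configuration $Z\in\mathbb D^n$ at that time. Overlaps are allowed. We construct paths on $[0,t]$ while a clock $\tau$ runs through three phases.

- (a) For $0\le\tau\le t-s$, move forward from $Z$. This gives the paths on $[s,t]$.
- (b) For $t-s<\tau\le t$, return to $Z$, reverse the velocities and move for a time $s$. Read backwards, this gives the paths on $[0,s]$.
- (c) For $t<\tau\le t+\varepsilon$, nothing moves.

Each pair is *inspected* at most once, and is then declared *active* or *inactive*. A pair that does not overlap in $Z$ is inspected at its first contact in clock time, if there is one. If active, it collides at this contact and at all later ones. If inactive, it never interacts. A pair that overlaps in $Z$ never interacts, and is inspected at clock time $t+|x_i-x_j|$. Declaring such a pair active *kills* the exploration. For almost every $Z$, inspections occur at distinct clock times.

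The *value* of an exploration is $W\prod_if^0(z_i(0))$, or $0$ if it is killed. If every inspected pair is declared active, the value is the integrand of (3.2), including the indicator of $\mathcal D_n$.

A *run* is an exploration that also carries a partition of the particles into blocks, initially singletons, and a sign, initially $+$. An inspected pair lying inside a block is declared active. For an inspected pair joining two blocks there are three choices:

- *ignore*: declare it inactive;
- *collide* ($\sigma=+$): declare it active and merge the blocks;
- *cross* ($\sigma=-$): declare it inactive, merge the blocks and change the sign.

A run is *connected* if it ends with one block. Let $U(Z)$ be the signed sum of the values of the connected runs.

**Lemma 3.1.** *For almost every $Z\in\mathbb D^n$, the integrand of (3.2) equals $\sum_P\prod_{I\in P}U(Z_I)$, where $P$ ranges over the partitions of $\{1,\dots,n\}$.*

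*Proof.* Consider any intermediate stage, with any blocks. We claim that the sum over all continuations, counting only future signs, is the value obtained by declaring every pair inspected from then on active. Argue by induction on the number of pairs not yet inspected. There is something to check only if the next pair joins two blocks. By the induction hypothesis, "ignore" and "cross" then give opposite contributions, and "collide" gives the claimed value.

So the integrand is the signed sum over all runs. In a run with final partition $P$, every inspected pair between different blocks of $P$ was ignored. Each block therefore performed a connected run as if it were alone. Conversely, any choice of such runs defines exactly one run of the whole system. Signs and values multiply. ∎

For a function $F$ of a run, define

$$\nu^\varepsilon(F)=\sum_{n\ge1}\frac{\mu_\varepsilon^{n-1}}{n!}\int_{\mathbb D^n}dZ\sum_{\text{connected runs, not killed}}\mathrm{sign}\cdot F\prod_if^0(z_i(0)).\tag{3.3}$$

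Let $|\nu^\varepsilon|$ be the same sum without signs.

### 3.3 A short time estimate

A connected run has $n-1$ mergers. The $k$-th one involves a pair $i_k<j_k$, a sign $\sigma_k$, a clock time $\tau_k$, and the unit vector $\omega_k$ pointing from $i_k$ to $j_k$. The pairs form a tree on $\{1,\dots,n\}$. Put

$$S_k=((v_{i_k}-v_{j_k})\cdot\omega_k)_+\ \text{ in phases (a), (b)},\qquad S_k=((\tau_k-t)/\varepsilon)^{d-1}\le1\ \text{ in phase (c)},$$

with the velocities just before the merger.

**Lemma 3.2.** *Fix the velocities $V$ at the origin and the list $(i_k,j_k,\sigma_k)_k$. A run with this list is determined by $x_1$ and $(\tau_k,\omega_k)_k$. On the set of parameters that occur,*

$$\mu_\varepsilon^{n-1}\,dx_1\cdots dx_n=dx_1\prod_kS_k\,d\tau_k\,d\omega_k.\tag{3.4}$$

*Proof.* The list prescribes the choice at every inspection, so each configuration has at most one such run. Let $y_k=x_{j_k}-x_{i_k}$ at the origin. Since the pairs form a tree, $(x_1,y_1,\dots,y_{n-1})$ are volume-preserving coordinates.

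Until the $k$-th merger, the two blocks concerned move as they would in isolation. By translation invariance, the relative displacement $\xi_k(\tau)$ of $j_k$ and $i_k$ in this motion depends on the positions only through $y_1,\dots,y_{k-1}$. In phases (a) and (b) we have $y_k=\varepsilon\omega_k-\xi_k(\tau_k)$. This is a piecewise smooth function of $(\tau_k,\omega_k)$, with Jacobian $\varepsilon^{d-1}S_k$, and it is injective on first contacts. In phase (c) we have $y_k=(\tau_k-t)\omega_k$, with Jacobian $\varepsilon^{d-1}S_k$ again. Change variables in $y_{n-1},\dots,y_1$ successively. ∎

**Proposition 3.3.** *If $T$ is small enough, then for every origin and every $\theta\ge0$ with $\int_0^{t+\varepsilon}\theta\le3T$,*

$$|\nu^\varepsilon|\Big(e^{7Q/4}\prod_k\theta(\tau_k)\Big)\le C.\tag{3.5}$$

*The term with $n$ particles is at most $C2^{-n}$, and $C$ does not depend on $T$.*

*Proof.* Use (3.4). Fix $V$, the clock times, and the successive pairs of blocks $I_k,I_k'$ that merge. We have

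$$\sum_{\sigma_k}\int S_k\,d\omega_k\le c\,q(v_{i_k})\,q(v_{j_k}).$$

Summing over the choice of one particle in each block gives $c\,Q_{I_k}Q_{I_k'}$, where $Q_I=\sum_{i\in I}q(v_i)$. All earlier collisions were internal to blocks. Hence $Q_{I_k}$ and $Q_{I_k'}$ may be computed from the values $q_i=q(v_i)$ at the origin.

Apply this bound for $k=n-1,\dots,1$, and then sum over the sequences of blocks. Expanding the products gives each tree once for every ordering of its edges. By the weighted Cayley formula,

$$\sum\prod_kQ_{I_k}Q_{I_k'}=(n-1)!\sum_{\text{trees}}\ \prod_{\text{edges }\{i,j\}}q_iq_j=(n-1)!\,Q^{n-2}\prod_iq_i.$$

The ordered clock times contribute at most $(3T)^{n-1}/(n-1)!$. Moreover $\prod_if^0\le C_1^ne^{-2Q}$ and $Q^{n-2}\le\alpha_0^{-2}8^nn!\,e^{Q/8}$. The $n$-th term is therefore at most

$$\alpha_0^{-2}(3cT)^{n-1}\Big(8C_1\int q\,e^{-q/8}dv\Big)^n.\qquad∎$$

Integrate Lemma 3.1 and apply the exponential formula for sums over partitions. This is legitimate by (3.5) with $\theta=1$. For every weight and every origin we obtain

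$$\mathcal Z(w)=\exp\big(\mu_\varepsilon\,\nu^\varepsilon(W)\big).\tag{3.6}$$

For $w>0$, let $\mathbb P^w_\varepsilon$ be the probability proportional to $W\mathbb P_\varepsilon$. If $a_1,\dots,a_k$ are observables, then $w\exp(\sum_l\lambda_la_l)$ is a weight for small $\lambda_l$. Differentiating (3.6) shows that the joint cumulant of $A_1,\dots,A_k$ under $\mathbb P^w_\varepsilon$ is

$$\mathrm{cum}(A_1,\dots,A_k)=\mu_\varepsilon\,\nu^\varepsilon(WA_1\cdots A_k).\tag{3.7}$$

### 3.4 Removing recollisions

Take the origin $s=0$. Consider parameters $x_1$, $V$, $(i_k,j_k,\sigma_k,\tau_k,\omega_k)_k$, where the pairs form a tree and $0<\tau_1<\dots<\tau_{n-1}<t$. They define paths of point particles, which we call a *collision tree*. The velocities start from $V$ and change only at the times $\tau_k$ with $\sigma_k=+$, when (3.1) is applied to $i_k,j_k$ with $\omega_k$. The positions are fixed by $x_1(0)=x_1$ and $x_{i_k}(\tau_k)=x_{j_k}(\tau_k)$. Set

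$$\nu_t(F)=\sum_{n\ge1}\frac1{n!}\sum_{(i_k,j_k,\sigma_k)_k}\int dx_1\,dV\prod_k\sigma_kS_k\,d\tau_k\,d\omega_k\ \ F\prod_if^0(z_i(0)).\tag{3.8}$$

The proof of Proposition 3.3 applies unchanged to $|\nu_t|$.

**Lemma 3.4.** *Fix all parameters except $V$. For almost every $V$, the only meetings of two particles in the collision tree are the $n-1$ prescribed ones.*

*Proof.* Glue the segments $\{i\}\times[0,t]$ by identifying $(i_k,\tau_k)$ with $(j_k,\tau_k)$. The result is a topological tree. Each merger is a vertex with two past legs and two future legs. Lift the positions to $\mathbb R^d$. If $(i,u)$ and $(j,u)$ are distinct points of this tree, then $x_i(u)-x_j(u)=\Xi(u)V$, with $\Xi(u)$ linear and Lipschitz in $u$.

We claim that $\Xi(u)$ is onto. Along the arc joining the two points, time has an extremum different from $u$. It is attained at a vertex, say at time $\tau_k$, where the arc uses either both past legs or both future legs. Give the leg towards $(i,u)$ an arbitrary velocity $\xi$, and the leg towards $(j,u)$ velocity $0$. The rule at the vertex determines the other two. Removing the vertex leaves four components, and we give each component the velocity of its leg throughout. This is consistent, because (3.1) leaves equal velocities unchanged. For the resulting $V$ we have $\Xi(u)V=(u-\tau_k)\xi$, which proves the claim.

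A meeting means that $\Xi(u)V\in\mathbb Z^d$. Locally in $u$, this determines $d$ coordinates of $V$ as locally Lipschitz functions of $u$ and the other coordinates. Such $V$ form a set of dimension at most $nd-d+1<nd$. ∎

**Proposition 3.5.** *For every weight and all observables, $\nu^\varepsilon(WA_1\cdots A_m)\to\nu_t(WA_1\cdots A_m)$, for each $m\ge0$.*

*Proof.* By Proposition 3.3 we may fix $n$ and the list $(i_k,j_k,\sigma_k)_k$. In the variables (3.4), the integrand is bounded by $CQ^{n-1}e^{-Q/4}$. Runs with a merger in phase (c) thus contribute $O(\varepsilon)$. For the others, fix $(\tau_k,\omega_k)_k$ and a $V$ as in Lemma 3.4.

Suppose first that all $S_k$ in the collision tree are positive. Translate its $i$-th path by $\varepsilon c_i$, where $c_1=0$ and $c_{j_k}-c_{i_k}=\omega_k$. For small $\varepsilon$, the translated particles stay more than $\varepsilon$ apart, except near the prescribed mergers. At each merger the pair approaches in a straight line and first touches at $\tau_k$. It then either recedes or is inactive. So the translated paths form the run with the given parameters, and this run has the same factors $S_k$.

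If some $S_k$ vanishes, apply this argument to the two blocks involved in the first such merger. It shows that the integrand is zero for small $\varepsilon$, as it is in (3.8).

Finally, $WA_1\cdots A_m\prod_if^0$ is a finite sum of products of one-path functions, which are bounded when $V$ is fixed. Translations are continuous in $L^1(\mathbb T^d)$, so the integral over $x_1$ converges. Dominated convergence concludes the proof. ∎

## 4 Dynamical correlations

Let $D=\partial_u+v\cdot\nabla_x$, understood as the derivative along free trajectories. We write

$$dm=\delta(x_1-x_2)\,((v_1-v_2)\cdot\omega)_+\,d\omega\,dz_1dz_2,\qquad \Delta a=a(z_1')+a(z_2')-a(z_1)-a(z_2),$$

where $z_i'=(x_i,v_i')$. Both are invariant under $(z_1,z_2,\omega)\mapsto(z_2,z_1,-\omega)$.

### 4.1 Cutting the last merger

In (3.8) with final time $u$, the map $(x_1,V)\mapsto(x_i(u),V(u))$ preserves volume. Fixing $z_i(u)=z$ and summing over $i$ therefore defines a signed measure $\nu_u^z$ on trees with one marked particle. It satisfies

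$$\nu_u\Big(\sum_iG_i\,a(z_i(u))\Big)=\int a(z)\,\nu^z_u(G)\,dz,\qquad \sup_{u,x}\int|\nu_u^{(x,v)}|(e^{7Q/4})\,dv\le C.\tag{4.1}$$

Here $G_i$ is the value of $G$ when particle $i$ is marked. The bound holds because the estimate in Proposition 3.3 is uniform in the position variable, and $\sum_nn2^{-n}<\infty$.

**Proposition 4.1.** *Let $F_u$ be symmetric functions of families of paths on $[0,u]$. Suppose that $u\mapsto F_u$ is absolutely continuous when a tree is prolonged by free flight, with derivative $\dot F_u$, and that $|F_u|+|\dot F_u|\le Ce^{7Q/4}$. Then, in integrated form,*

$$\frac d{du}\nu_u(F_u)=\nu_u(\dot F_u)+\frac12\int dm\ (\nu_u^{z_1}\otimes\nu_u^{z_2})(F_u^+-F_u^-).\tag{4.2}$$

*Here $F_u^\pm$ is the value just after the two marked particles merge with sign $\pm$, and $\nu_0$ is the measure $f^0(z)dz$ on single particles.*

*Proof.* For a tree on $[0,t]$ with last merger at time $\tau$, write $F_t=F_\tau+\int_\tau^t\dot F_u\,du$, with $\tau=0$ if $n=1$. By Fubini's theorem, the second term contributes $\int_0^t\nu_u(\dot F_u)\,du$. The first contributes $\nu_0(F_0)$ when $n=1$.

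For $n\ge2$, cutting the last merger leaves two marked trees, of sizes $n_1+n_2=n$. Their merger times interleave freely, and their labels can be distributed in $n!/(n_1!n_2!)$ ways. Ordering the two trees counts each term twice. Take the meeting point as the position variable. The last factor $\sigma S\,d\tau\,d\omega$ then gives the last term of (4.2). ∎

Taking $F=1$ shows that $\nu_t(1)=1$.

### 4.2 Law of large numbers

Let $\rho$ satisfy

$$\sup_{u,x}\int|\rho_u(x,v)|\,e^{\kappa q}\,dv<\infty\quad\text{for some }\kappa>0,\tag{4.3}$$

and define

$$\mathbf L^*_{\rho_u}a(z_1)=\int\rho_u(x_1,v_2)\,\Delta a\,((v_1-v_2)\cdot\omega)_+\,d\omega\,dv_2.$$

Put $\|a\|_\lambda=\sup|a|e^{-\lambda q}$. The next estimate is standard; it also appears in [13].

**Lemma 4.2.** *If $|a|\le Cq$, the backward equation $Da_u+\mathbf L^*_{\rho_u}a_u=0$, $a_t=a$, has a unique mild solution with $\sup_u\|a_u\|_\lambda<\infty$ for all $\lambda>0$.*

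*Proof.* Energy conservation gives $|\Delta a|\le4\|a\|_\lambda e^{\lambda(q(v_1)+q(v_2))}$. Hence, for $\lambda<\lambda'\le\kappa/2$,

$$\|\mathbf L^*_{\rho_u}a\|_{\lambda'}\le C(\lambda'-\lambda)^{-1/2}\|a\|_\lambda.$$

Free transport preserves these norms. For small $\lambda$, divide $[\lambda,2\lambda]$ into $k$ equal steps. The $k$-th Duhamel iterate then has $\|\cdot\|_{2\lambda}$-norm at most $(Ct)^k(k/\lambda)^{k/2}\|a\|_\lambda/k!$. This is summable, which gives existence. The same bound gives uniqueness. ∎

**Theorem 1 (Lanford).** *The function $f_u(z)=\nu_u^z(1)$ is the unique mild solution of the Boltzmann equation with datum $f^0$ in the class (4.3). If $|a|\le Cq$, then $\pi_u^\varepsilon(a)\to\int f_ua$ in probability.*

*Proof.* For $F_u=\sum_ia_u(z_i(u))$, identity (4.2) reads

$$\frac d{du}\int f_ua_u=\int f_uDa_u+\frac12\int f_u(z_1)f_u(z_2)\,\Delta a_u\,dm.$$

This is the Boltzmann equation, tested against $a_u$. If $\bar f$ is another solution, take $a_u$ from Lemma 4.2 with $\rho=(f+\bar f)/2$. Then $\int(f_u-\bar f_u)a_u$ is constant, so $f_t=\bar f_t$. By (3.7) and Proposition 3.5, the mean of $\pi_u^\varepsilon(a)$ tends to $\int f_ua$ and its variance is $O(\mu_\varepsilon^{-1})$. ∎

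### 4.3 Cumulant generating function

Following [2], let $\mathbb B$ be the set of functions $h$ on $[0,T]\times\mathbb D$ such that $h_T$ and $Dh$ are $C^1$ and

$$\operatorname{Re}h_T\le\frac q2,\qquad|Dh|\le\frac q{2T}.\tag{4.4}$$

Then $\operatorname{Re}h_t\le(1-t/2T)q$. With $\gamma=e^{h_t}$, the function

$$w=\gamma(z(t))\exp\Big(-\int_0^tDh(u,z(u))\,du\Big)\tag{4.5}$$

is a weight, for a measure $\lambda$ of mass $1$. By (3.6) and Proposition 3.5, the following limit exists:

$$\mathcal J(t,h):=\lim_{\varepsilon\to0}\mu_\varepsilon^{-1}\log\mathbb E_\varepsilon W=\nu_t(W)-1.\tag{4.6}$$

**Theorem 2 (Hamilton–Jacobi equation).** *At fixed $Dh$, the functional $\mathcal J$ is analytic in $\gamma$. In integrated form it satisfies*

$$\partial_t\mathcal J=\frac12\int\frac{\partial\mathcal J}{\partial\gamma}(z_1)\frac{\partial\mathcal J}{\partial\gamma}(z_2)\Big(e^{h_t(z_1')+h_t(z_2')}-e^{h_t(z_1)+h_t(z_2)}\Big)dm.$$

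*Proof.* The series (3.8) is a power series in $\gamma$. It converges normally on a neighbourhood of the closed unit ball for the norm $\|\cdot\|_{1-t/2T}$. Its derivative is $\nu_t^z(W^\bullet)$, where $W^\bullet$ omits the factor $\gamma$ of the marked particle. Since $W$ is constant under free flight, (4.2) is the stated equation. ∎

## 5 The fluctuating Boltzmann equation

Put $\zeta_t^\varepsilon=\sqrt{\mu_\varepsilon}(\pi_t^\varepsilon-\mathbb E_\varepsilon\pi_t^\varepsilon)$. The limiting equation is

$$d\zeta_t=\mathcal L_t\zeta_t\,dt+d\eta_t.\tag{5.1}$$

Here $\mathcal L_t$ is the Boltzmann operator linearized at $f_t$, which is the adjoint of $v\cdot\nabla_x+\mathbf L^*_{f_t}$. The initial field $\zeta_0$ is centred Gaussian with covariance $\int f^0ab$. The Gaussian noise $\eta$ is independent of $\zeta_0$ and white in time, with covariance

$$\mathbf{Cov}_u(a,b)=\frac12\int f_u(z_1)f_u(z_2)\,\Delta a\,\Delta b\,dm.$$

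The solution is given by Duhamel's formula $\zeta_t(a)=\zeta_0(a_0)+\int_0^td\eta_u(a_u)$, where $a_u$ comes from Lemma 4.2 with $\rho=f$. It is thus the centred Gaussian process with

$$\mathbb E\,\zeta_t(a)\zeta_s(b)=\int f^0a_0b_0+\int_0^{s\wedge t}\mathbf{Cov}_u(a_u,b_u)\,du,\qquad a_t=a,\quad b_s=b.\tag{5.2}$$

For test functions that are $C^1$ in $x$, write $\|a\|=\sup(|a|+|\nabla_xa|)/q$.

**Theorem 3 (Fluctuating Boltzmann equation).** *The field $\zeta^\varepsilon$ converges in law on $[0,T]$ to the solution $\zeta$ of (5.1), in the following sense. Finite-dimensional distributions converge for all test functions with $|a|\le Cq$. If $\sum_j\|e_j\|^2<\infty$, the process $(\zeta_t^\varepsilon(e_j))_j$ converges in law in the Skorokhod space $D([0,T],\ell^2)$, and its limit is continuous.*

Taking for $(e_j)$ a Fourier–Hermite basis with polynomially decaying weights gives convergence in Sobolev spaces of sufficiently negative order.

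### 5.1 The limiting distributions

Let $a$ be an observable. By (3.5), (3.6) and Taylor's formula,

$$\log\mathbb E_\varepsilon e^{i(A-\mathbb E_\varepsilon A)/\sqrt{\mu_\varepsilon}}=\mu_\varepsilon\,\nu^\varepsilon\Big(e^{iA/\sqrt{\mu_\varepsilon}}-1-\frac{iA}{\sqrt{\mu_\varepsilon}}\Big)\longrightarrow-\frac12\nu_T(A^2).$$

Apply this to finite sums $\sum_la^{(l)}(z(t_l))$. It shows that the finite-dimensional limits are Gaussian, with covariance $\nu_T(AB)$.

To compute this covariance, take $a_u,b_u$ as in (5.2) and set

$$A_u=\sum_ia_{u\wedge t}(z_i(u\wedge t)),\qquad B_u=\sum_ib_{u\wedge s}(z_i(u\wedge s)).$$

Apply (4.2) to $F=AB$. Let primes refer to the second tree. For $u<s\wedge t$,

$$F^+-F^-=(A+A')\Delta b+(B+B')\Delta a+\Delta a\,\Delta b.$$

By symmetry and (4.1), the first term contributes $\nu_u\big(A\sum_i\mathbf L^*_{f_u}b_u(z_i)\big)$. This cancels $\nu_u(A\dot B)$, by the backward equation. The second term cancels $\nu_u(\dot AB)$ in the same way, and the third gives $\mathbf{Cov}_u(a_u,b_u)$.

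For $u>s\wedge t$, one of the two sums is frozen. It has no derivative and no jump, so the third term disappears and the cancellations persist. Hence $\nu_T(A_TB_T)$ equals (5.2).

### 5.2 Tightness

We allow a weight in the next lemma, for use in Section 6.

**Lemma 5.1.** *Let $w>0$ be a weight on $[0,t]$, and put $X_u=\sqrt{\mu_\varepsilon}(\pi_u^\varepsilon-\mathbb E^w_\varepsilon\pi_u^\varepsilon)$. Let $s\le r\le u\le t$, $\delta=u-s$ and $\|a\|,\|b\|\le1$. Then*

$$|\mathbb E^w_\varepsilon(\pi^\varepsilon_r-\pi^\varepsilon_s)(a)|\le C\delta,\qquad\mathbb E^w_\varepsilon\big[(X_r-X_s)(a)^2\big]\le C\delta,$$

$$\mathbb E^w_\varepsilon\big[(X_r-X_s)(a)^2\,(X_u-X_r)(b)^2\big]\le C\delta^2.$$

*Proof.* Use the expansion with origin $s$. Let $M$ be the number of mergers with clock time at most $\delta$. Apply (3.5) with $\theta=T/\delta$ on $[0,\delta]$ and $\theta=1$ elsewhere. This gives

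$$|\nu^\varepsilon|(e^{7Q/4}\mathbf 1_{M\ge k})\le C(\delta/T)^k.\tag{5.3}$$

Put $A=\sum_i[a(z_i(r))-a(z_i(s))]$ and $B=\sum_i[b(z_i(u))-b(z_i(r))]$. Each is bounded by $2Q$, and by $C\delta Q^2$ if its time interval contains no collision.

A collision in $(s,u]$ forces $M\ge1$. Two collisions force $M\ge2$, unless the same pair collides twice. In that case the pair has gone around the torus, with relative displacement at least $1-2\varepsilon\ge1/2$, so $\delta^2Q\ge c>0$. Therefore

$$|A|+A^2+B^2\le CQ^4(\delta+\mathbf 1_{M\ge1}),\qquad A^2B^2\le CQ^9(\delta^2+\mathbf 1_{M\ge2}).$$

The factor $e^{7Q/4}$ absorbs $W$ and the powers of $Q$. The first two bounds now follow from (3.7) and (5.3). By (3.7), the third quantity equals

$$\nu^\varepsilon(WA^2)\,\nu^\varepsilon(WB^2)+2\,\nu^\varepsilon(WAB)^2+\mu_\varepsilon^{-1}\nu^\varepsilon(WA^2B^2),$$

and each term is $O(\delta^2)$. ∎

We use Chentsov's criterion [10, Ch. 3, Theorems 8.6 and 8.8]. Consider càdlàg processes in a separable Hilbert space, extended as constants after the final time. They are tight in the Skorokhod topology if their one-time marginals are tight and if, uniformly for $s\le r\le u$,

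$$\mathbb E|X_r-X_s|^2\le C(r-s),\qquad\mathbb E\,|X_r-X_s|^2|X_u-X_r|^2\le C(u-s)^2.$$

For $(\zeta^\varepsilon_t(e_j))_j$, these two bounds follow by summing Lemma 5.1, with $w=1$, over $a=e_j$ and $b=e_l$. The marginals are tight because (3.7) gives $\mathbb E_\varepsilon\zeta_t^\varepsilon(e_j)^2\le C\|e_j\|^2$. Section 5.1 identifies the limit. Being Gaussian, it satisfies $\mathbb E|\zeta_r-\zeta_s|^4\le C(r-s)^2$, so it is continuous by Kolmogorov's criterion. This proves Theorem 3. ∎

## 6 Large deviations

Fix $t\in(0,T]$. From now on the elements of $\mathbb B$ are real. Let $\mathcal M$ be the space of finite positive measures on $\mathbb D$, with the weak topology; the mass of $\pi^\varepsilon$ is random. For $\varphi\in D([0,t],\mathcal M)$, set

$$\ell_h(\varphi)=\varphi_t(h_t)-\int_0^t\varphi_u(Dh_u)\,du,\qquad\mathcal F(t,\varphi)=\sup_{h\in\mathbb B}\{\ell_h(\varphi)-\mathcal J(t,h)\}.$$

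We put $\mathcal F=+\infty$ if $\varphi_t(q)+\int_0^t\varphi_u(q)du=\infty$. Let $\mathcal R$ be the set of paths for which the supremum is attained at an *interior* point, meaning an $h$ for which both inequalities (4.4) are strict everywhere. For the weight (4.5), note that $W=e^{\mu_\varepsilon\ell_h(\pi^\varepsilon)}$.

The functional of [5, 16] is

$$\widehat{\mathcal F}(t,\varphi)=\int\Big(\varphi_0\log\frac{\varphi_0}{f^0}-\varphi_0+f^0\Big)+\sup_a\int_0^t\Big(\int a_uD\varphi_u-\mathcal H(\varphi_u,a_u)\Big)du,$$

$$\mathcal H(\varphi,a)=\frac12\int\varphi(z_1)\varphi(z_2)(e^{\Delta a}-1)\,dm.$$

The supremum is over bounded measurable $a$. Allowing quadratic growth in $v$ changes nothing below.

**Theorem 4 (Large deviations).** *For every compact set $\mathbf F$ and every open set $\mathbf O$ of $D([0,t],\mathcal M)$,*

$$\limsup_{\varepsilon\to0}\mu_\varepsilon^{-1}\log\mathbb P_\varepsilon(\pi^\varepsilon\in\mathbf F)\le-\inf_{\mathbf F}\mathcal F(t,\cdot),$$

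$$\liminf_{\varepsilon\to0}\mu_\varepsilon^{-1}\log\mathbb P_\varepsilon(\pi^\varepsilon\in\mathbf O)\ge-\inf_{\mathbf O\cap\mathcal R}\mathcal F(t,\cdot).$$

*Moreover, $\mathcal F(t,\varphi)=\widehat{\mathcal F}(t,\varphi)$ for every $\varphi\in\mathcal R$.*

The two bounds follow the Gärtner–Ellis argument [7].

### 6.1 Upper bound

The supremum defining $\mathcal F$ can be restricted to functions with compact support in $v$. Indeed, replace $h$ by $\chi(v/R)h$, where $0\le\chi\le1$ is a smooth cutoff equal to $1$ near $0$. This function is still in $\mathbb B$. As $R\to\infty$, the values of $\mathcal J$ converge by dominated convergence in (4.6). The values of $\ell$ have lower limit at least $\ell_h(\varphi)$. For paths of infinite energy, the cutoffs of $h_u=(1-u/2T)q$ give the value $+\infty$.

For compactly supported $h$, the functional $\ell_h$ is continuous. If $L<\inf_{\mathbf F}\mathcal F$, finitely many open sets $\{\ell_h>L+\mathcal J(t,h)\}$ therefore cover $\mathbf F$. By Markov's inequality and (4.6), each has probability at most $e^{-\mu_\varepsilon(L+o(1))}$.

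### 6.2 Lower bound

For $h\in\mathbb B$, with weight $w$ given by (4.5), define

$$\varphi^h_u(a)=\nu_t\Big(W\sum_ia(z_i(u))\Big).$$

By (3.7) and Proposition 3.5, this is the limit of $\mathbb E_\varepsilon^w\pi^\varepsilon_u(a)$. If $\|a\|<\infty$, Lemma 5.1 shows that the convergence is uniform in $u$. Together with Chentsov's criterion, it also shows that $\sup_u|X_u(a)|$ is tight. Countably many such $a$ determine the topology of $\mathcal M$. Hence $\varphi^h$ is continuous and $\pi^\varepsilon\to\varphi^h$ uniformly in time, in $\mathbb P_\varepsilon^w$-probability.

Let $\varphi\in\mathbf O\cap\mathcal R$, with interior maximizer $h$. Let $k$ be smooth with compact support in $v$. Then $h+\lambda k\in\mathbb B$ for small $|\lambda|$, and differentiating at $\lambda=0$ gives $\ell_k(\varphi)=\ell_k(\varphi^h)$. Since $k_t$ and $Dk$ can be prescribed independently, $\varphi_u=\varphi^h_u$ for $u=t$ and for almost every $u$. By right-continuity, $\varphi=\varphi^h$.

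Fix $\delta>0$. Let $\ell^R\ge\ell_h$ be obtained by replacing $h_t$ with $\max(h_t,-R)$. Choose $R$ so that $\ell^R(\varphi)\le\ell_h(\varphi)+\delta$. The functional $\ell^R$ comes from an observable, so (3.7) and Proposition 3.5 give $\ell^R(\pi^\varepsilon)\to\ell^R(\varphi)$ in $\mathbb P^w_\varepsilon$-probability. Thus the event

$$E=\{\pi^\varepsilon\in\mathbf O,\ \ell_h(\pi^\varepsilon)\le\ell_h(\varphi)+2\delta\}$$

satisfies $\mathbb P^w_\varepsilon(E)\to1$. Consequently

$$\mathbb P_\varepsilon(E)\ge\mathbb P_\varepsilon^w(E)\,\mathbb E_\varepsilon[W]\,e^{-\mu_\varepsilon(\ell_h(\varphi)+2\delta)}=e^{-\mu_\varepsilon(\mathcal F(t,\varphi)+2\delta+o(1))}.$$

Letting $\delta\to0$ proves the lower bound.

### 6.3 Identification of the rate

Let $h\in\mathbb B$ and $\varphi=\varphi^h$. We show that $\ell_h(\varphi)-\mathcal J(t,h)=\widehat{\mathcal F}(t,\varphi)$. By Section 6.2, this completes the proof of Theorem 4.

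*Step 1: normalization.* Put $\tilde h_u=h_u-(\frac54-\frac{3u}{4T})q$ and $g=D\tilde h$. By (4.4),

$$\tilde h\le0,\qquad\frac q{4T}\le g\le\frac{5q}{4T}.$$

For a Borel function $\gamma:[0,t]\times\mathbb D\to[0,1]$, define

$$W_u=e^{5Q/4}\prod_i\gamma_u(z_i(u))\,e^{-\int_0^ug(r,z_i(r))dr},\qquad\psi_u(z)=\nu_u^z(W_u^\bullet).$$

As before, $W_u^\bullet$ omits the factor $\gamma_u$ of the marked particle. If $\gamma_t=e^{\tilde h_t}$, conservation of $Q$ gives $W_t=W$.

By (4.1), $\sup_{u,x}\int|\psi_u|\,q^2dv\le C$. In the same norm, $\psi$ is a Lipschitz function of $\gamma\in L^\infty$, since $W_u^\bullet$ contains $n-1\le Q/\alpha_0$ factors $\gamma$. These constants do not depend on $T$ or $h$.

Moreover, $\psi_u\ge0$ almost everywhere. Indeed, $\mathcal Z$ is increasing on nonnegative weights. So $\nu_u(W_u)$ increases with $\gamma_u$, by (3.6) and Proposition 3.5, and $\psi_u$ is its derivative. We replace $\psi$ by its positive part, which changes it only on a null set.

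*Step 2: a backward equation.* Abbreviate $\gamma_1=\gamma_u(z_1)$, $\gamma_1'=\gamma_u(z_1')$, and so on. We solve

$$D\gamma=g\gamma-\mathcal C(\gamma),\qquad\gamma_t=e^{\tilde h_t},\tag{6.1}$$

where

$$\mathcal C(\gamma)(z_1)=\int\psi_2\,(\gamma_1'\gamma_2'-\gamma_1\gamma_2)\,((v_1-v_2)\cdot\omega)_+\,d\omega\,dv_2.$$

By Step 1, there is a constant $K$, independent of $T$, such that

$$0\le Kq\gamma+\mathcal C(\gamma)\le2Kq,\qquad|\mathcal C(\gamma)-\mathcal C(\bar\gamma)|\le Kq\,\|\gamma-\bar\gamma\|_\infty.$$

Given $\gamma$, let $\Phi$ be the solution of the linear equation

$$-D\Phi+(g+Kq)\Phi=Kq\gamma+\mathcal C(\gamma),\qquad\Phi_t=e^{\tilde h_t}.$$

Take $T\le1/(16K)$. The source then lies between $0$ and $g+Kq$, so integration along free trajectories gives $0<\Phi\le1$. The map $\gamma\mapsto\Phi$ is a contraction in the supremum norm, with constant at most

$$\int_0^\infty2Kq\,e^{-rq/4T}dr=8KT\le\tfrac12.$$

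Its fixed point solves (6.1), with $0<\gamma\le1$ and $|D\gamma|\le Cq$.

*Step 3: the biased equation.* Put $p=\log\gamma\le0$ and

$$\mathcal H_u=\frac12\int\psi_1\psi_2(\gamma_1'\gamma_2'-\gamma_1\gamma_2)\,dm.$$

By (6.1), $\dot W_u=-\sum_iW^\bullet_{u,i}\,\mathcal C(\gamma)(z_i)$. For $F=W_u$, the two terms of (4.2) are therefore $-2\mathcal H_u$ and $\mathcal H_u$. Hence

$$\mathcal J(t,h)=\int\psi_0\gamma_0-1-\int_0^t\mathcal H_u\,du,\qquad\psi_0=f^0e^{5q/4}.\tag{6.2}$$

Next take $F=W_uA_u$ with $A_u=\sum_ia_u(z_i(u))$, where $|a|+|Da|\le Cq$. Then $F^+-F^-$ is the product of the two factors $W^\bullet$ and of

$$(A+A')(\gamma_1'\gamma_2'-\gamma_1\gamma_2)+\gamma_1'\gamma_2'\,\Delta a.$$

By symmetry, the first term cancels $\nu_u(\dot W_uA_u)$. This leaves

$$\frac d{du}\nu_u(W_uA_u)=\nu_u(W_u\dot A_u)+\frac12\int\psi_1\psi_2\gamma_1'\gamma_2'\,\Delta a\,dm.\tag{6.3}$$

If $A$ is frozen from time $r$ on, the same computation shows that $\nu_u(W_uA_r)$ is constant for $u\ge r$. Comparing $u=r$ with $u=t$ gives $\varphi_r=\psi_r\gamma_r$. In particular $\varphi_0=f^0e^{p_0+5q/4}$ and $\mathcal H_u=\mathcal H(\varphi_u,p_u)$.

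Write $d\mathfrak m=\frac12\varphi_u(z_1)\varphi_u(z_2)\,dm\,du$ on $[0,t]$. Then (6.3) becomes

$$\varphi_t(a_t)-\varphi_0(a_0)-\int_0^t\varphi_u(Da_u)\,du=\int e^{\Delta p}\Delta a\,d\mathfrak m.\tag{6.4}$$

Thus $D\varphi$ is an integrable function, and $\iint aD\varphi=\int e^{\Delta p}\Delta a\,d\mathfrak m$ for every measurable $a$ with $|a|\le Cq$.

*Step 4: computing the two functionals.* Apply (6.4) to $p^R=\max(p,-R)$ and let $R\to\infty$. The left side has a finite limit, since $\varphi|p|\le\psi$ and $\varphi|Dp|\le Cq\psi$. On the right, the terms $p^R(z_i')$ converge by domination, because $\gamma|p|\le1$. The terms $p^R(z_i)$ converge monotonically. Hence (6.4) holds for $a=p$, with an absolutely convergent right side.

By (6.1), $\varphi_u(g_u)=\varphi_u(Dp_u)+2\mathcal H_u$. Using conservation of $Q$ once more,

$$\ell_h(\varphi)=\tfrac54\varphi_0(q)+\varphi_t(p_t)-\int_0^t\varphi_u(g_u)\,du=\varphi_0\big(p_0+\tfrac54q\big)+\int e^{\Delta p}\Delta p\,d\mathfrak m-2\int_0^t\mathcal H_u\,du.$$

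Subtracting (6.2) gives

$$\ell_h(\varphi)-\mathcal J(t,h)=\int\Big(\varphi_0\log\frac{\varphi_0}{f^0}-\varphi_0+f^0\Big)+\int\big(e^{\Delta p}\Delta p-e^{\Delta p}+1\big)\,d\mathfrak m.\tag{6.5}$$

On the other hand, by (6.4), the expression maximized in $\widehat{\mathcal F}$ is

$$\int\big(e^{\Delta p}\Delta a-e^{\Delta a}+1\big)\,d\mathfrak m.$$

Its integrand is largest when $\Delta a=\Delta p$, so it is at most the last term of (6.5). It tends to that term along $a=p^R$, because $\varphi_1\varphi_2e^{\Delta p^R}\le\psi_1\psi_2$ gives domination. Therefore (6.5) equals $\widehat{\mathcal F}(t,\varphi)$. This proves Theorem 4. ∎

**Remark 6.1.** If $h\in\mathbb B$ and $|h|\le Cq$, Jensen's inequality under $\mathbb P^w_\varepsilon$ shows that $h$ is a maximizer for $\varphi^h$. So $\varphi^h\in\mathcal R$ for every such interior $h$.

The definition of $\mathcal R$ in [2] does not explicitly exclude maximizers on the boundary of $\mathbb B$, but the lower bound is false if they are all admitted. Take $t=T$ and $h_u=(1-u/2T)q$. This function maximizes both $h_T$ and $-Dh$ over $\mathbb B$. It is therefore also a maximizer for the larger path $\varphi_u=(1+u)\varphi^h_u$, and $\mathcal F(T,\varphi)<\infty$. Yet this path does not conserve mass, so it has a neighbourhood of probability zero.

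## References

1. R. K. Alexander, *The infinite hard sphere system*, Ph.D. thesis, Berkeley, 1975.
2. T. Bodineau, I. Gallagher, L. Saint-Raymond, S. Simonella, Fluctuation theory in the Boltzmann–Grad limit, *J. Stat. Phys.* 180 (2020); arXiv:2004.00311.
3. T. Bodineau, I. Gallagher, L. Saint-Raymond, S. Simonella, Statistical dynamics of a hard sphere gas: fluctuating Boltzmann equation and large deviations, *Ann. of Math.* 198 (2023); arXiv:2008.10403.
4. T. Bodineau, I. Gallagher, L. Saint-Raymond, S. Simonella, Cluster expansion for a dilute hard sphere gas dynamics, *J. Math. Phys.* 63 (2022); arXiv:2205.04110.
5. F. Bouchet, Is the Boltzmann equation reversible? A large deviation perspective on the irreversibility paradox, *J. Stat. Phys.* 181 (2020).
6. D. Brydges, T. Kennedy, Mayer expansions and the Hamilton–Jacobi equation, *J. Stat. Phys.* 48 (1987).
7. A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
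8. Y. Deng, Z. Hani, X. Ma, Long time derivation of the Boltzmann equation from hard sphere dynamics, arXiv:2408.07818.
9. M. H. Ernst, J. R. Dorfman, W. R. Hoegy, J. M. J. van Leeuwen, Hard-sphere dynamics and binary-collision operators, *Physica* 45 (1969).
10. S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
11. V. I. Gerasimenko, I. V. Gapyak, Propagation processes of correlations of hard spheres, arXiv:2111.13940.
12. O. E. Lanford, Time evolution of large classical systems, *Lecture Notes in Physics* 38, Springer, 1975.
13. OpenAI, Hard-sphere fluctuations on the regular Boltzmann lifespan, preprint, September 2026, github.com/openai/math.
14. O. Penrose, Convergence of fugacity expansions for classical systems, in *Statistical Mechanics: Foundations and Applications*, Benjamin, 1967.
15. C. Qi, Global solution of a functional Hamilton–Jacobi equation associated with a hard sphere gas, arXiv:2409.02805.
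16. F. Rezakhanlou, Large deviations from a kinetic limit, *Ann. Probab.* 26 (1998).
17. H. Spohn, Fluctuations around the Boltzmann equation, *J. Stat. Phys.* 26 (1981); Fluctuation theory for the Boltzmann equation, in *Nonequilibrium Phenomena I*, North-Holland, 1983.
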